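# Instability of zero for stochastic reaction–diffusion equations: a short proof by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blessing and Rosati proved that if a scalar stochastic reaction–diffusion equation has a positive Lyapunov exponent at zero, then a small negative power of the spatial minimum is a Lyapunov function. We give a short proof of their theorem in full generality. It rests on Itô's formula for one convex function, $(g,w)\mapsto g^{p+1}/w^{p}$. The proof needs slightly weaker hypotheses and also identifies the optimal threshold for the exponent.

## 1. Introduction

### The theorem

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, consider the Itô equation
$$
du=(\Delta u+f(u))\,dt+\sigma(u)\,dW,\qquad u_0\in C(\mathbb T^d;[0,\infty)). \tag{1}
$$
We make the following assumption.

**(A)** The Gaussian noise $W$ is white in time and has a continuous spatial covariance $\kappa(x,y)$. The functions $f,\sigma:[0,\infty)\to\mathbb R$ are locally Lipschitz, vanish at $0$, and are differentiable at $0$, with $f'(0)=\gamma$ and $\sigma'(0)=1$.

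There is no growth condition, so the nonnegative mild solution $u$ may blow up at a time $\tau$. As in [1], we set $u_t=\infty$ for $t\ge\tau$, and $1/\infty=0$. Let $v$ solve the linearised equation
$$
dv=(\Delta v+\gamma v)\,dt+v\,dW,\qquad v_0\equiv1 .
$$
We write $\|\cdot\|_1$ for the norm of $L^1(\mathbb T^d)$. Minima and maxima are taken over space.

**Theorem 1.** *Assume (A), and suppose that $t^{-1}\log\|v_t\|_1$ converges almost surely to a constant $\lambda>0$. Then there are $\eta,\zeta,C_1,C_2\in(0,\infty)$ such that, for all $u_0\in C(\mathbb T^d;[0,\infty))$ and all $t\ge0$,*
$$
\mathbb E\big[(\min u_t)^{-\eta}\big]\le C_1e^{-\zeta t}(\min u_0)^{-\eta}+C_2 . \tag{2}
$$

If $\min u_0=0$, the right side is infinite. Otherwise, enlarging $C_2$ makes the inequality strict, as it is written in [1].

### Previous work

Theorem 1 is the main theorem of Blessing and Rosati [1], who assume $f,\sigma,\kappa\in C^1$. Theirs is the only proof I know of. It has two parts.

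* For the linear equation, they prove a spectral gap for the projective process $v_t/\|v_t\|_1$ using Hilbert's metric. They then solve a Poisson equation and bound the resulting corrector and its Fréchet derivative.
* To pass to (1), they use a solution-dependent exponential transform, quantitative heat kernel estimates, parametrix expansions, and a comparison process restarted at a sequence of stopping times.

Earlier, Khoshnevisan, Kim, Mueller and Shiu [2] constructed nontrivial invariant measures for weak space-time white noise in dimension one. More recently, Földes and Stacy [3] developed a general persistence theory that covers systems and rougher noise. It also uses the projective process, and its main theorem concerns occupation measures rather than the moment bound (2).

### What is new

The main contribution is the proof. It uses none of the tools just listed, no ergodic theory, and no comparison theorem for (1).

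Let $w$ be a concave truncation of $u$, and let $g\ge0$ solve a linear equation. By convexity, $g^{p+1}/w^p$ is a subsolution of a linear equation with bounded coefficients. We make two kinds of choice for $g$.

* Taking for $g$ a slightly damped copy of $v$ bounds the mass $\|w_T\|_1$ from below in terms of $\min w_0$ and $\|v_T\|_1$.
* Taking for $g$ a damped heat flow bounds $\min w_{T+2}$ from below in terms of $\|w_T\|_1$, at a cost independent of $T$.

For large $T$, the growth of $\|v_T\|_1$ outweighs this cost, and we iterate.

The same argument gives the following sharper statement. In [1], the bound (2) is obtained only for sufficiently small $\eta$.

**Theorem 2.** *In the setting of Theorem 1, let*
$$
\eta_*=\sup\{\theta>0:\ \mathbb E\|v_t\|_1^{-\theta}\text{ decays exponentially as }t\to\infty\}.
$$
*Then $\eta_*>0$, and for every $\eta\in(0,\eta_*)$ there are $\zeta,C_1,C_2>0$ for which (2) holds. For $f(u)=\gamma u$ and $\sigma(u)=u$, no such constants exist when $\eta>\eta_*$.*

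Several ideas have antecedents. The function $g^{p+1}/w^p$ is a general relative entropy in the sense of Michel, Mischler and Perthame [4]. The use of negative powers of supersolutions goes back to Moser [5]. Finite-time lower bounds related to Lemma 5 appear in [6, 7]. Passing from a positive expected logarithm to a contracting negative moment is classical in persistence theory; see [8], and [9] for delay equations. No result from [1]–[9] is used below.

### Standard facts used

We take for granted the basic solution theory, which is also the starting point of [1]; see [10, 11, 12].

* Equation (1) has a unique maximal mild solution. It is nonnegative, jointly continuous before $\tau$, and Markov, with $\infty$ as an absorbing state.
* Mild solutions satisfy their equation when tested against smooth functions.
* The linear solution $v$ is global, and $\sup_{t\le T,x}\mathbb E\,v_t(x)^k<\infty$ for all $k\ge1$ and $T<\infty$.

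We also use Itô's formula, the stochastic Fubini theorem, the Burkholder–Davis–Gundy (BDG) inequality and Kolmogorov's continuity criterion.

Put $K=\max|\kappa|$. The integral $N_t=\int_0^t\!\int h_s(y)\,W(ds,dy)$ has quadratic variation
$$
\langle N\rangle_t=\int_0^t\!\iint h_s(y)h_s(y')\kappa(y,y')\,dy\,dy'\,ds\le K\int_0^t\|h_s\|_1^2\,ds. \tag{3}
$$
Let $P_t=e^{t\Delta}$, with kernel $G_t$. We abbreviate $\int G_{t-s}(\cdot-y)h_s(y)\,W(ds,dy)$ by $P_{t-s}(h_s\,dW_s)$.

From now on $\min u_0>0$. Constants $C$ and $C_T$ may change from line to line. They never depend on $u_0$ or on the localisation index $n$ introduced below.

## 2. The convexity inequality

Fix a concave $C^2$ function $\chi$ on $[0,\infty)$ that equals $r$ for $r\le1$ and is constant for $r\ge2$. Then $r\wedge1\le\chi(r)\le r$. Put
$$
w_t=\chi(u_t)\ \text{ for }t<\tau,\qquad w_t=\infty\ \text{ for }t\ge\tau,\qquad m_t=\min w_t .
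$$
Since $(\min u_t)^{-\eta}\le m_t^{-\eta}\le(\min u_t)^{-\eta}+1$, it suffices to prove (2) with $m$ in place of $\min u$.

For $r>0$, define
$$
a(x,r)=\frac{\chi'(r)f(r)+\frac12\kappa(x,x)\chi''(r)\sigma(r)^2}{\chi(r)},\qquad b(r)=\frac{\chi'(r)\sigma(r)}{\chi(r)} .
$$
These functions vanish for $r\ge2$. For $r\le1$ they equal $f(r)/r$ and $\sigma(r)/r$. Hence
$$
a,b\text{ are bounded},\qquad a\to\gamma\ \text{ and }\ b\to1\ \text{ as }r\to0,\text{ uniformly in }x. \tag{4}
$$

Let $\tau_n$ be the first time at which $\min u_t\le1/n$, $\max u_t\ge n$, or $\max v_t\ge n$. We take $n$ large enough that $\tau_n>0$. These times serve only to localise.

**Lemma 3.** *Let $q\ge1$ and $\alpha,\beta\in\mathbb R$. Let $g\ge0$ be a continuous mild solution of*
$$
dg=(\Delta g+\alpha g)\,dt+\beta g\,dW
$$
*that is bounded by a constant up to time $\tau_n$. Put $z_t=g_t^{q+1}w_t^{-q}\mathbf 1_{\{t<\tau_n\}}$. Then, for $0\le t_0\le t$, at each point of $\mathbb T^d$, almost surely,*
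$$
z_t\le P_{t-t_0}z_{t_0}+\int_{t_0}^tP_{t-s}(c_sz_s)\,ds+\int_{t_0}^tP_{t-s}(\ell_sz_s\,dW_s). \tag{5}
$$
*Here $c_s,\ell_s$ are the following bounded functions, evaluated at $(x,u_s(x))$:*
$$
c=(q+1)\alpha-qa+\tfrac12q(q+1)\kappa(x,x)(\beta-b)^2,\qquad \ell=(q+1)\beta-qb. \tag{6}
$$

*Proof.* The function $\Phi(g,u)=g^{q+1}\chi(u)^{-q}$ is $C^2$ on $[0,\infty)\times(0,\infty)$. It is convex, since for $g>0$ its second derivative in the direction $(\xi_1,\xi_2)$ is
$$
\Phi\cdot\Big[q(q+1)\Big(\frac{\xi_1}{g}-\frac{\chi'}{\chi}\xi_2\Big)^2-q\frac{\chi''}{\chi}\xi_2^2\Big]\ge0 .
$$
The pair $U=(g,u)$ solves $dU=(\Delta U+A)\,dt+B\,dW$, with $A=(\alpha g,f(u))$ and $B=(\beta g,\sigma(u))$. Direct substitution gives
$$
D\Phi(U)\cdot A+\tfrac12\kappa(x,x)\,B\cdot D^2\Phi(U)B=c\,\Phi(U),\qquad D\Phi(U)\cdot B=\ell\,\Phi(U). \tag{7}
$$
If $U$ were smooth in space, (5) would follow from Itô's formula and the convexity inequality $D\Phi(U)\cdot\Delta U\le\Delta[\Phi(U)]$. We justify this by mollification.

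Let $U^\delta=P_\delta U$. Up to time $\tau_n$, both $U$ and $U^\delta$ take values in a fixed compact rectangle in the domain of $\Phi$. The field $U^\delta$ is smooth in space, and at each point $y$ it is an Itô process:
$$
dU^\delta=(\Delta U^\delta+P_\delta A)\,ds+P_\delta(B\,dW).
$$
Its covariation matrix per unit time is
$$
Q^\delta(y)=\iint G_\delta(y-y')G_\delta(y-y'')\,B(y')B(y'')^{\top}\kappa(y',y'')\,dy'dy'' .
$$
Fix $(t,x)$ and put $\psi_s=G_{t+\delta-s}(x-\cdot)$, so that $\partial_s\psi=-\Delta\psi$. Apply Itô's formula to $\psi_s(y)\Phi(U^\delta_s(y))$, use the convexity inequality, and integrate in $y$. The two Laplacian terms cancel after integration by parts. Thus, for $s\le t\wedge\tau_n$,
$$
\begin{aligned}
d\int\psi\,\Phi(U^\delta)\,dy\le{}&\int\psi\Big[D\Phi(U^\delta)\cdot P_\delta A+\tfrac12\operatorname{tr}\big(D^2\Phi(U^\delta)Q^\delta\big)\Big]dy\,ds\\
&+\int P_\delta\big[\psi\,D\Phi(U^\delta)\big]\cdot B\;W(ds,dy).
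\end{aligned}
$$
Integrate over $[t_0\wedge\tau_n,\,t\wedge\tau_n]$ and let $\delta\to0$. For each $s$, spatial continuity gives $U^\delta\to U$, $P_\delta A\to A$ and $Q^\delta\to\kappa(y,y)BB^\top$, boundedly and uniformly in $y$. Also $\|\psi_s\|_1=1$, and $\psi_s\to G_{t-s}(x-\cdot)$ in $L^1$ for $s<t$. So every term converges by dominated convergence, the stochastic integral in $L^2(\mathbb P)$ by (3).

On $\{t_0<\tau_n\}$, using (7), we obtain (5) with $P_{t-t\wedge\tau_n}\Phi(U_{t\wedge\tau_n})$ on the left. This is at least $z_t$, because $\Phi\ge0$. On $\{t_0\ge\tau_n\}$, both sides of (5) vanish. ∎

## 3. From the mass to the minimum

We need the usual supremum bound for stochastic convolutions, and include its proof.

**Lemma 4.** *Let $p>4(d+1)$. Let $h$ be progressively measurable, with $\mathbb E|h_s(y)|^p\le M^p$ for all $s\le T$ and all $y$. Then $I_t=\int_0^tP_{t-s}(h_s\,dW_s)$ has a continuous version, and*
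$$
\mathbb E\sup_{t\le T,\,x}|I_t(x)|^p\le C_TM^p .
$$

*Proof.* Let $t\le t'\le T$ and $D=|x-x'|+\sqrt{t'-t}$. We have $\|\nabla G_s\|_1\le Cs^{-1/2}$, $\|\partial_sG_s\|_1\le C/s$, and $\log(1+r)\le\sqrt r$. Therefore
$$
k(s):=\|G_s(x-\cdot)-G_{s+t'-t}(x'-\cdot)\|_1\le CDs^{-1/2}.
$$
Since also $k\le2$, we get $k(s)^2\le CDs^{-1/2}$. By BDG, (3) and Minkowski's inequality,
$$
\|I_t(x)-I_{t'}(x')\|_{L^p(\mathbb P)}^2\le CM^2\Big(\int_0^tk(s)^2\,ds+t'-t\Big)\le C_TM^2D .
$$
So the $p$-th moment of the increment is at most $C_TM^p(|x-x'|+|t-t'|)^{p/4}$. As $p/4>d+1$ and $I_0=0$, Kolmogorov's criterion gives the claim. ∎

**Lemma 5.** *Almost surely, $u$ stays strictly positive and $\tau_n\uparrow\tau$. For each $p>4(d+1)$ there are finite positive constants $C_T$ and $H$, independent of $u_0$, such that*
$$
\mathbb E\sup_{t\le T}m_t^{-p}\le C_T\,m_0^{-p}\qquad\text{for every }T, \tag{8}
$$
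$$
\mathbb E\,m_2^{-p}\le H\,\|w_0\|_1^{-p}. \tag{9}
$$

*Proof.* Take $\beta=0$ and $\alpha=-\mu$ in Lemma 3, with $\mu>0$ so large that $c\le0$ for both $q=p$ and $q=1$. Write $h_t=w_t^{-1}\mathbf 1_{\{t<\tau_n\}}$.

First take $q=p$ and $g_t=e^{-\mu t}P_tw_0$. Then $z_0=w_0$, and taking expectations in (5) gives $\mathbb Ez_t\le P_tw_0$. Since $g$ is deterministic, this says that
$$
\mathbb E\,h_t(x)^p\le e^{(p+1)\mu t}\big(P_tw_0(x)\big)^{-p}. \tag{10}
$$
Next take $q=1$ and $g_t=e^{-\mu t}$. Now $z_t=e^{-2\mu t}h_t$, and (5) gives
$$
0\le z_t\le P_{t-t_0}z_{t_0}+\int_{t_0}^tP_{t-s}(\ell_sz_s\,dW_s). \tag{11}
$$
By continuity in $x$ and right-continuity in $t$, this holds for all $x$ and $t\ge t_0$ simultaneously. We bound the stochastic integral by Lemma 4 and (10), for two values of $t_0$.

* Take $t_0=0$. We have $P_sw_0\ge m_0$ and $P_tz_0\le1/m_0$. Hence
$$
\mathbb E\sup_{t\le T}\max h_t^p\le C_Tm_0^{-p}.
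$$
* Take $t_0=1$ and $t=2$. We have $P_sw_0\ge(\min G_1)\|w_0\|_1$ for $s\ge1$. Also $(P_1z_1)^p\le(\max G_1)\int z_1^p$, so (10) controls the first term of (11) as well. Hence
$$
\mathbb E\max h_2^p\le H\|w_0\|_1^{-p}.
$$

Let $n\to\infty$ by monotone convergence. The first bound shows that, almost surely, $\min u_t$ is bounded away from zero on $[0,T\wedge\lim_n\tau_n)$ for every $T$. Since $v$ does not blow up, this forces $\lim_n\tau_n=\tau$. The two bounds then become (8) and (9). ∎

## 4. Proof of Theorem 1

Put $\varepsilon=\lambda/2$. Fix $p>4(d+1)$ such that $(p+1)\varepsilon>\gamma$, and let $H$ be the constant in (9).

**Step 1: linearisation.** Apply Lemma 3 with $q=p$ and $g_t=e^{-\varepsilon t}v_t$, so that $\alpha=\gamma-\varepsilon$ and $\beta=1$. By (4) and (6),
$$
c(x,r)\longrightarrow\gamma-(p+1)\varepsilon<0\qquad\text{as }r\to0,\text{ uniformly in }x.
$$
So there is $r_0>0$ such that $c\le0$ where $u\le r_0$. Where $u>r_0$, we have $w\ge\chi(r_0)$. Thus $cz\le Cg^{p+1}$ everywhere. Taking expectations in (5) and integrating in space,
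$$
\mathbb E\int z_T\le m_0^{-p}+C\int_0^T\mathbb E\int g_s^{p+1}\,dx\,ds\le m_0^{-p}+C_T .
$$
On $\{T<\tau_n\}$, Hölder's inequality gives $\|g_T\|_1^{p+1}\le\|w_T\|_1^p\int z_T$. Letting $n\to\infty$, we obtain
$$
\mathbb E\big[\|g_T\|_1^{p+1}\,\|w_T\|_1^{-p}\big]\le m_0^{-p}+C_T. \tag{12}
$$

**Step 2: back to the minimum.** By (9) and the Markov property,
$$
\mathbb E[m_{T+2}^{-p}\mid\mathcal F_T]\le H\|w_T\|_1^{-p},
$$
where both sides vanish on $\{T\ge\tau\}$. The variable $R=\|g_T\|_1^{p+1}/H$ is $\mathcal F_T$-measurable and does not depend on $u_0$. So (12) yields
$$
\mathbb E\big[R\,m_{T+2}^{-p}\big]\le m_0^{-p}+C_T. \tag{13}
$$

**Step 3: choice of $T$ and $\eta$.** Integrating the equation for $v$ over the torus gives
$$
d\|v_t\|_1=\|v_t\|_1(\gamma\,dt+dM_t),\qquad M_t=\int_0^t\!\int\frac{v_s(y)}{\|v_s\|_1}\,W(ds,dy),
$$
with the convention $0/0=0$. By (3), $\langle M\rangle_t\le Kt$. Hence $\|v_t\|_1>0$, and
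$$
\log\|v_t\|_1=\gamma t+M_t-\tfrac12\langle M\rangle_t
$$
has exponential moments of all orders. Moreover, $t^{-1}\log\|v_t\|_1$ is bounded in $L^2(\mathbb P)$ for $t\ge1$, so its mean tends to $\lambda$.

Since $\varepsilon<\lambda$ and $H$ does not depend on $T$, we can fix $T$ such that
$$
\mathbb E\log R=(p+1)\big(\mathbb E\log\|v_T\|_1-\varepsilon T\big)-\log H>0 .
$$
The function $\theta\mapsto\mathbb ER^{-\theta}$ equals $1$ at $0$ and has derivative $-\mathbb E\log R<0$ there. So we can fix a small $\eta\in(0,p)$ such that
$$
\rho:=\big(\mathbb E\,R^{-\eta/(p-\eta)}\big)^{1-\eta/p}<1. \tag{14}
$$

**Step 4: iteration.** Put $S=T+2$, and write $m_S^{-\eta}=R^{-\eta/p}(R\,m_S^{-p})^{\eta/p}$. Hölder's inequality and (13) give
$$
\mathbb E\,m_S^{-\eta}\le\rho\,(m_0^{-p}+C_T)^{\eta/p}\le\rho\,m_0^{-\eta}+C .
$$
This holds for every strictly positive initial condition, and trivially for the absorbing state. Since $u$ stays strictly positive, the Markov property gives
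$$
\mathbb E\,m_{kS}^{-\eta}\le\rho^km_0^{-\eta}+\frac{C}{1-\rho},\qquad k=0,1,2,\dots
$$
For $kS\le t<(k+1)S$, the Markov property, (8) and Jensen's inequality give $\mathbb E\,m_t^{-\eta}\le C_S\,\mathbb E\,m_{kS}^{-\eta}$. With $\zeta=S^{-1}\log(1/\rho)$ we have $\rho^k\le\rho^{-1}e^{-\zeta t}$. Therefore
$$
\mathbb E\,m_t^{-\eta}\le Ce^{-\zeta t}m_0^{-\eta}+C\qquad\text{for all }t\ge0 .
$$
As noted at the start of Section 2, this proves (2). ∎

## 5. Proof of Theorem 2

Suppose that $\mathbb E\|v_t\|_1^{-\theta}\le Ce^{-\nu t}$ with $\nu>0$, and let $0<\eta<\theta$. Steps 1 and 2 hold for any $\varepsilon>0$ and any $p>4(d+1)$ with $(p+1)\varepsilon>\gamma$. Choose $0<\varepsilon<\nu/\theta$, so that $\mathbb E\|g_T\|_1^{-\theta}\to0$ as $T\to\infty$. Then choose such a $p$, with $p>\eta$, large enough that
$$
\theta':=\frac{\eta(p+1)}{p-\eta}\le\theta .
$$
By Jensen's inequality,
$$
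\mathbb E\,R^{-\eta/(p-\eta)}=H^{\eta/(p-\eta)}\,\mathbb E\|g_T\|_1^{-\theta'}\longrightarrow0\qquad\text{as }T\to\infty .
$$
So (14) holds for large $T$, and Step 4 gives (2) for this $\eta$.

Conversely, suppose that (2) holds with exponent $\eta$ for $f(u)=\gamma u$ and $\sigma(u)=u$. Apply it to the solution $u=\delta v$, multiply by $\delta^\eta$, and let $\delta\to0$. This gives
$$
\mathbb E\|v_t\|_1^{-\eta}\le\mathbb E(\min v_t)^{-\eta}\le C_1e^{-\zeta t},
$$
so $\eta\le\eta_*$. In particular, Theorem 1 applied to the linear equation shows that $\eta_*>0$. ∎

For example, if $W$ is a standard Brownian motion that is constant in space, then $v_t=e^{\lambda t+W_t}$ and $\eta_*=2\lambda$.
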